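\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\bb}{\mathfrak b}
\newcommand{\ii}{\mathfrak i}
\newcommand{\slt}{\mathfrak{sl}}
\newcommand{\DD}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\inv}{\operatorname{inv}}

\title{Tensor products of affine Demazure modules and Demazure flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
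\begin{abstract}
We settle the conjecture that a tensor product of $\g$-stable affine Demazure
modules of levels $\ell$ and $m$ has a Demazure flag of level $\ell+m$. It
holds for $\g=\slt_2$, it fails for every other simple Lie algebra, and it
cannot be repaired by adding to the level a constant independent of $\g$.
\end{abstract}

\maketitle

\section*{Introduction}
Filtrations by Demazure modules, known as Demazure flags, take the place of
decompositions into irreducibles in the representation theory of Borel
subalgebras and of current algebras. The tensor product of a Demazure module
with a dominant character has such a flag, by work of Polo \cite{Po} and
Mathieu \cite{Ma} in finite type and of Joseph \cite{Jo} for simply laced
Kac--Moody algebras. It follows that for simply laced $\g$ the Demazure module
$D(\ell,\lambda)$ of the current algebra $\g[t]$ has a flag of every level
$k\geq\ell$, see Naoi \cite{Na}. Chari, Schneider, Shereen and Wand \cite{CSSW}
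extended this to fusion products for $\slt_2$. We refer to \cite{BCKV} for a
survey.

In this paper we consider the conjecture that
\[
D(\ell,\lambda)\otimes D(m,\mu)\quad
\text{has a Demazure flag of level }\ell+m,
\]
as recorded by Setia and Khandai \cite{SK}. They proved special cases for
$\slt_2$, among them the case $\ell=m=1$ of two local Weyl modules. Setia, Rani
and Khandai \cite{SRK} studied products of local Weyl modules for $\slt_n$
whose highest weights are multiples of the first or the last fundamental
weight, and obtained flags of level two in small rank. For arbitrary Demazure
modules in finite type the analogous statement is known to be false
\cite{vdK}, but the conjecture concerns the much smaller class of $\g$-stable
modules.

We prove the conjecture for $\slt_2$, for all levels and all weights, and we
determine the smallest level at which a flag exists. This comes from a graded
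Clebsch--Gordan rule, which filters the tensor product of any two fusion
products by explicit fusion products. The rule contains the classical
Clebsch--Gordan decomposition and the case of two local Weyl modules. For every
simple $\g$ of rank at least two, and all $\ell$ and $m$, we give
counterexamples. Finally, we show that for $\slt_n$ even the level
$\ell+m+\lfloor n/8\rfloor-3$ does not suffice in general. The reason is
geometric: three general Schubert varieties in a Grassmannian can intersect in
a variety whose canonical bundle is a large power of the Pl\"ucker bundle.

The paper is organized as follows. In \S 1 we fix notation and state the main
theorem. In \S 2 we build fusion products one factor at a time by induction
over the projective line. The underlying geometry goes back to B.~Feigin and
E.~Feigin \cite{FF2}. In \S 3 we derive the Clebsch--Gordan rule by restriction
to the diagonal of $\PP^1\times\PP^1$. In \S 4 we construct the counterexamples
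of level $\ell+m$, and in \S 5 those of higher level.

\section{Formulation of the main result}
In this section we introduce Demazure modules, fusion products and the words
that label the Clebsch--Gordan rule. The ground field is $\CC$.

\subsection{Demazure modules.}
Let $\g=\mathfrak n^-\oplus\mathfrak h\oplus\mathfrak n^+$ be a simple Lie
algebra, with root vectors $x_\alpha^\pm$ and coroots
$h_\alpha=[x_\alpha^+,x_\alpha^-]$ for $\alpha>0$. We normalize the invariant
form so that long roots have square length $2$.

Modules over $\g[t]=\g\otimes\CC[t]$ are finite dimensional and graded,
$X=\bigoplus_d X[d]$, with $t$ of degree one. It is convenient to allow
$d\in\frac12\ZZ$. Homomorphisms preserve degrees, and $\tau_dX$ is $X$ with all
degrees raised by $d$. We write $X[d]_\nu$ for the weight spaces and
$\ch X=\sum\dim X[d]_\nu\,q^de^\nu$.

Let $\widehat\g$ be the untwisted affine Lie algebra of $\g$, with central
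element $K$ and standard Borel subalgebra $\widehat\bb$. Given $\ell\geq1$ and
a dominant integral weight $\lambda$ of $\g$, there is an irreducible
integrable highest weight $\widehat\g$-module of level $\ell$ with an extremal
vector $v$ of $\mathfrak h$-weight $\lambda$. We put
\[
D(\ell,\lambda)=U(\g[t])\,v,
\]
with $v$ in degree zero. Up to shifts, these are exactly the $\g$-stable
Demazure modules of level $\ell$. The vector $v$ is killed by
$\mathfrak n^+[t]$ and by $t\mathfrak h[t]$, and $D(\ell,\lambda)[0]$ is the
irreducible $\g$-module $V_\lambda$. Since $v$ is extremal, we have for
$\alpha>0$
\begin{equation}\label{extremal}
(x_\alpha^-\otimes t)^rv\neq0\quad\Longleftrightarrow\quad
r\leq\max\Bigl(0,\;\lambda(h_\alpha)-\frac{2\ell}{(\alpha,\alpha)}\Bigr).
\end{equation}
In particular, $(x_\alpha^-\otimes t)v\neq0$ if and only if
$(\lambda,\alpha)>\ell$.

\begin{defi}
A Demazure flag of level $k\geq1$ of a $\g[t]$-module is a filtration by
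submodules whose successive quotients are of the form $\tau_dD(k,\nu)$.
\end{defi}

\subsection{Fusion products.}
Let $\g=\slt_2$, with standard basis $e,h,f$. We identify weights with integers
and write $e_s,h_s,f_s$ for $e\otimes t^s,h\otimes t^s,f\otimes t^s$.

Let $\xi=(\xi_1\geq\cdots\geq\xi_n>0)$ be a partition of $|\xi|$, with
$\xi_1=0$ if $\xi$ is empty. For distinct $z_1,\ldots,z_n\in\CC$ consider the
ungraded tensor product of evaluation modules
\[
M(\xi)=V_{\xi_1}(z_1)\otimes\cdots\otimes V_{\xi_n}(z_n).
\]
It is generated by the product $v$ of the highest weight vectors. Let
$M(\xi)^{\leq d}$ be the image of $v$ under the elements of $U(\g[t])$ of
degree at most $d$. By the Poincar\'e--Birkhoff--Witt theorem it is enough to
use elements of $\CC[f_0,f_1,\ldots]$. The \emph{fusion product} $V(\xi)$ of
Feigin and Loktev \cite{FL} is the associated graded module. It has dimension
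$\prod_i(\xi_i+1)$, and its generator $v_\xi$ satisfies
\begin{equation}\label{generator}
e_sv_\xi=0,\qquad h_sv_\xi=\delta_{s,0}|\xi|\,v_\xi,\qquad
V(\xi)=\CC[f_0,f_1,\ldots]\,v_\xi.
\end{equation}
We use the following known results, see \cite{FF1} and \cite{CV} for (i), and
\cite{CSSW} for (ii).

\begin{thm}\label{known}
{\bf (i)} Up to isomorphism $V(\xi)$ does not depend on the $z_i$. If
$a=s\ell+r$ with $0\leq r<\ell$, then $D(\ell,a)\simeq V(\ell^s,r)$.

{\bf (ii)} The module $V(\xi)$ has a Demazure flag of every level $k\geq\xi_1$.
\end{thm}

\subsection{Clebsch--Gordan words.}
We write $\xi\cup\eta$ for the partition formed by the parts of $\xi$ and of
$\eta$, and $k\cup\xi$ for the result of inserting a part $k\geq0$. Zero parts
are discarded. For nonempty $\xi$ we put
\[
\xi'=(\xi_2,\xi_3,\ldots),\qquad \xi^-=(\xi_1-1)\cup\xi'.
\]

\begin{defi}\label{words}
We define recursively a finite set $\mathcal W(\xi,\eta)$ of words in two
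letters $\mathsf F$ and $\mathsf C$, together with a partition $\zeta(w)$ for
each of its words. If $\xi$ or $\eta$ is empty, the set consists of the empty
word, whose partition is $\xi\cup\eta$. Otherwise it consists of the words
\begin{align*}
&\mathsf Fw\quad(w\in\mathcal W(\xi',\eta')),
&&\text{with }\ \zeta(\mathsf Fw)=(\xi_1+\eta_1)\cup\zeta(w),\\
&\mathsf Cw\quad(w\in\mathcal W(\xi^-,\eta^-)),
&&\text{with }\ \zeta(\mathsf Cw)=\zeta(w).
\end{align*}
\end{defi}

Let $|w|_{\mathsf C}$ be the number of letters $\mathsf C$ in $w$, and let
$\inv(w)$ be the number of pairs formed by a letter $\mathsf F$ and a letter
$\mathsf C$ to its right. By induction,
\begin{equation}\label{size}
|\zeta(w)|=|\xi|+|\eta|-2|w|_{\mathsf C},\qquad \zeta(w)_1\leq\xi_1+\eta_1
\qquad (w\in\mathcal W(\xi,\eta)).
\end{equation}

\subsection{The main theorem.}

\begin{thm}\label{main}
{\bf (i)} Let $\g=\slt_2$. For all partitions $\xi$ and $\eta$, the module
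$V(\xi)\otimes V(\eta)$ has a filtration whose successive quotients are
\[
\tau_{\inv(w)}V(\zeta(w)),\qquad w\in\mathcal W(\xi,\eta).
\]

{\bf (ii)} Let $\g=\slt_2$. The module $V(\xi)\otimes V(\eta)$ has a Demazure
flag of level $k$ if and only if $k\geq\xi_1+\eta_1$. In particular,
$D(\ell,a)\otimes D(m,b)$ has one if and only if
$k\geq\min(\ell,a)+\min(m,b)$, so it always has one of level $\ell+m$.

{\bf (iii)} Let $\g$ have rank at least two, let $\alpha,\beta$ be adjacent
simple roots, and let $\ell,m\geq1$. If the dominant weights $\lambda,\mu$
satisfy
\begin{equation}\label{walls}
(\lambda,\alpha)=(\lambda,\beta)=\ell,\qquad(\mu,\alpha)=(\mu,\beta)=m,
\end{equation}
then $D(\ell,\lambda)\otimes D(m,\mu)$ has no Demazure flag of any level
$k\leq\ell+m$.

{\bf (iv)} For every integer $c\geq0$ there is an $\ell_0$ with the following
property. If $\g=\slt_n$ with $n\geq8(c+3)$, and $\ell,m\geq\ell_0$, then some
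product $D(\ell,\lambda)\otimes D(m,\mu)$ has no Demazure flag of level
$\ell+m+c$.
\end{thm}

Weights satisfying \eqref{walls} always exist, because $2/(\alpha,\alpha)$ and
$2/(\beta,\beta)$ are positive integers. Hence we obtain the following answer
to the conjecture.

\begin{cor}
Fix $\ell,m\geq1$. All products $D(\ell,\lambda)\otimes D(m,\mu)$ have Demazure
flags of level $\ell+m$ if and only if $\g=\slt_2$.
\end{cor}

\begin{rema}
For $\xi=(a)$ and $\eta=(b)$, part (i) is the Clebsch--Gordan decomposition.
For $\xi=(1^a)$ and $\eta=(1^b)$ with $a\geq b$, all words of length $b$ occur.
The quotients are then the modules $V(2^j,1^{a-b})$, with graded multiplicity
the Gaussian binomial coefficient $\binom bj_q$. This is the case of two local
Weyl modules, compare \cite{SK}. We do not decide whether, for a fixed $\g$ of
rank at least two, some level $\ell+m+c(\g)$ always suffices. By part (iv),
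$c(\slt_n)$ would have to grow at least linearly in $n$.
\end{rema}

Parts (i) and (ii) are proved in \S 3, part (iii) in \S 4, and part (iv) in
\S 5.

\section{Induction over the projective line}
In this section and the next, $\g=\slt_2$. We construct a functor which inserts
a new factor into a fusion product.

\subsection{The functors $\DD_k$.}
Put $\bb=\CC e\oplus\CC h$ and $\ii=\bb\oplus t\g[t]$. Let $U$ be a finite
dimensional graded $\ii$-module on which $h$ is diagonalizable with integer
eigenvalues. For large $N$ it integrates to the preimage $I_N$ of the upper
triangular subgroup in $G_N=\mathrm{SL}_2(\CC[t]/t^N)$. We obtain a
$G_N$-equivariant vector bundle
\[
\LL(U)=G_N\times_{I_N}U^*\quad\text{on}\quad G_N/I_N=\PP^1.
\]
As a vector bundle it depends only on the $\bb$-module $U$. The one-dimensional
module of weight $k$ gives $\OO(k)$. The grading is recorded by an additional
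action of $\CC^*$, which is trivial on $\PP^1$. Thus
\[
\DD(U)=H^0(\PP^1,\LL(U))^*
\]
is a $\g[t]$-module. This is the usual Demazure functor. For any $\g[t]$-module
$Y$, Frobenius reciprocity says that each $\ii$-map $U\to Y$ factors through a
$\g[t]$-map $\DD(U)\to Y$.

Let $X$ be a $\g[t]$-module and $k\in\ZZ$. Let $X^{(k)}$ be the space $X$, with
$\ii$ acting through
\[
e_s\mapsto e_{s+1},\qquad h_s\mapsto h_s+k\delta_{s,0}\quad(s\geq0),\qquad
f_s\mapsto f_{s-1}\quad(s\geq1).
\]
A vector of degree $d$ and weight $j$ in $X$ is given degree $d-j/2$ in
$X^{(k)}$. This defines a graded $\ii$-module, and
\begin{equation}\label{monoidal}
(X\otimes Y)^{(k+k')}=X^{(k)}\otimes Y^{(k')}.
\end{equation}

\begin{defi}
We put $\LL_kX=\LL(X^{(k)})$ and $\DD_kX=\DD(X^{(k)})$. The module $X$ is
called $k$-acyclic if $H^1(\PP^1,\LL_kX)=0$.
\end{defi}

\begin{lem}\label{basic}
{\bf (i)} A $k$-acyclic module is $(k+1)$-acyclic.

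{\bf (ii)} If $X$ is $k$-acyclic, then $\dim\DD_kX=(k+1)\dim X$.

{\bf (iii)} If $X$ has a filtration with $k$-acyclic quotients $X_j$, then $X$
is $k$-acyclic, and $\DD_kX$ has a filtration with quotients $\DD_kX_j$.
\end{lem}
\begin{proof}
We have $\LL_{k+1}X=\LL_kX\otimes\OO(1)$, and every vector bundle on $\PP^1$ is
a sum of line bundles. This gives (i). The bundle $\LL_kX$ is filtered by the
line bundles $\OO(j+k)$, where $j$ runs through the weights of $X$ with
multiplicity. These weights sum to zero, so the Euler characteristic is
$(k+1)\dim X$. This gives (ii). Part (iii) follows from the long exact
cohomology sequence, since $\LL_k$ is an exact contravariant functor.
\end{proof}

\subsection{Inserting a factor into a fusion product.}

\begin{lem}\label{acyclic}
The module $V(\zeta)$ is $k$-acyclic for all $k\geq\zeta_1-1$.
\end{lem}
\begin{proof}
If $\zeta$ is empty, then $\LL_kV(\zeta)=\OO(k)$ and $k\geq-1$. Otherwise put$\ell=\zeta_1$. By Theorem \ref{known}(ii) and Lemma \ref{basic}, it suffices
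to show that $X=D(\ell,a)$ is $(\ell-1)$-acyclic.

The module $X$ lies in an integrable $\widehat\g$-module of level $\ell$. The
elements $e$ and $h$ act on $X^{(\ell)}$ as $e\otimes t$ and $h+K$. Together
with $f\otimes t^{-1}$ these form an $\slt_2$-triple, which acts locally
finitely on the integrable module. Hence $X^{(\ell)}$ is a $\bb$-submodule of a
finite dimensional $\slt_2$-module, and $\LL_\ell X$ is a quotient of a trivial
bundle. Therefore $\LL_{\ell-1}X$ is a quotient of a sum of copies of
$\OO(-1)$, and its $H^1$ vanishes.
\end{proof}

The following realization of fusion products is a variant of the one in
\cite{FF2}. We give the proof because we need the boundary case $k=\zeta_1-1$.

\begin{prop}\label{insert}
If $k\geq\max(0,\zeta_1-1)$, then
\[
\tau_{|\zeta|/2}\,\DD_kV(\zeta)\simeq V(k\cup\zeta).
\]
\end{prop}
\begin{proof}
Realize $M(\zeta)$ at nonzero points $z_i$, and realize $M(k\cup\zeta)$ as
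$V_k(0)\otimes M(\zeta)$, with generator $u\otimes v$. This is allowed by
Theorem \ref{known}(i). Let $S$ be the algebra endomorphism of
$\CC[f_0,f_1,\ldots]$ with $S(f_s)=f_{s+1}$. Let $T$ be the linear automorphism
of $M(\zeta)$ which multiplies $\bigotimes_if^{r_i}v_i$ by $\prod_iz_i^{r_i}$,
where the $v_i$ are the highest weight vectors. Then $f_{s+1}T=Tf_s$ on
$M(\zeta)$, while $f_{s+1}$ acts as zero on $V_k(0)$. Consequently
\begin{equation}\label{shift}
S(P)(u\otimes v)=u\otimes T(Pv),\qquad P\in\CC[f_0,f_1,\ldots].
\end{equation}

Suppose that $Pv_\zeta=0$, where $P$ is homogeneous of degree $d$ in $t$ and
has weight $-2r$. Then $Pv=Qv$ in $M(\zeta)$ for some $Q$ of weight $-2r$ and
degree less than $d$. By \eqref{shift},
\[
S(P)(u\otimes v)=S(Q)(u\otimes v)\in M(k\cup\zeta)^{\leq d+r-1}.
\]
As $S(P)$ has degree $d+r$, we get $S(P)v_{k\cup\zeta}=0$. Hence there is a
well defined, degree preserving linear map
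\[
\tau_{|\zeta|/2}V(\zeta)^{(k)}\longrightarrow V(k\cup\zeta),\qquad
Pv_\zeta\mapsto S(P)v_{k\cup\zeta}.
\]

This map commutes with the $f_s$ for $s\geq1$. By \eqref{generator}, the
subalgebra $\bb[t]$ acts on the two generators by the same character. Since
$\ii=\bigl(\bigoplus_{s\geq1}\CC f_s\bigr)\oplus\bb[t]$, the
Poincar\'e--Birkhoff--Witt theorem shows that the map is $\ii$-linear.
Frobenius reciprocity now gives a $\g[t]$-map
$\tau_{|\zeta|/2}\DD_kV(\zeta)\to V(k\cup\zeta)$. It is surjective, because its
image contains the generator. By Lemmas \ref{acyclic} and \ref{basic}(ii), both
modules have dimension $(k+1)\dim V(\zeta)$.
\end{proof}

\section{The Clebsch--Gordan rule}
In this section we prove Theorem \ref{main}(i) and (ii). We start by comparing
the functors $\DD_k$ with the tensor product.

\begin{prop}\label{diagonal}
If $X$ is $(a-1)$-acyclic and $Y$ is $(b-1)$-acyclic, there is an exact
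sequence of $\g[t]$-modules
\[
0\to\DD_{a+b}(X\otimes Y)\to\DD_aX\otimes\DD_bY\to
\DD_{a-1}X\otimes\DD_{b-1}Y\to0.
\]
\end{prop}
\begin{proof}
The diagonal $\Delta\subset\PP^1\times\PP^1$ is the zero locus of an
$\mathrm{SL}_2$-invariant section of $\OO(1,1)$. Hence the sequence
\[
0\to\OO(-1,-1)\to\OO\to\OO_\Delta\to0
\]
is equivariant for $G_N$, which acts through $\mathrm{SL}_2$, and for the
trivial action of $\CC^*$. Tensoring with $\LL_aX\boxtimes\LL_bY$ and using
\eqref{monoidal}, we obtain
\[
0\to\LL_{a-1}X\boxtimes\LL_{b-1}Y\to\LL_aX\boxtimes\LL_bY\to
\Delta_*\LL_{a+b}(X\otimes Y)\to0.
\]
By the K\"unneth formula, $H^1$ of the first term vanishes. It remains to take
global sections and dualize.
\end{proof}

\begin{cor}\label{sequence}
Let $\xi,\eta$ be nonempty and put $s=(|\xi'|+|\eta'|)/2$. There is an exact
sequence
\[
0\to\tau_s\DD_{\xi_1+\eta_1}\bigl(V(\xi')\otimes V(\eta')\bigr)\to
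V(\xi)\otimes V(\eta)\to V(\xi^-)\otimes V(\eta^-)\to0.
\]
\end{cor}
\begin{proof}
By Lemma \ref{acyclic}, Proposition \ref{diagonal} applies with $X=V(\xi')$,
$Y=V(\eta')$, $a=\xi_1$ and $b=\eta_1$. Proposition \ref{insert} gives
\[
\tau_{|\xi'|/2}\DD_aX\simeq V(\xi),\qquad
\tau_{|\xi'|/2}\DD_{a-1}X\simeq V(\xi^-),
\]
and similarly for $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
We use induction on $|\xi|+|\eta|$. There is nothing to prove if one of the
partitions is empty. Otherwise consider the sequence of Corollary
\ref{sequence}. By induction, its last term has a filtration which accounts for
the words $\mathsf Cw$, since $\inv(\mathsf Cw)=\inv(w)$.

Also by induction, $V(\xi')\otimes V(\eta')$ is filtered by the modules
$\tau_{\inv(w)}V(\zeta(w))$ with $w\in\mathcal W(\xi',\eta')$. By \eqref{size}
we have $\zeta(w)_1\leq\xi_1+\eta_1$, so these modules are
$(\xi_1+\eta_1)$-acyclic. By Lemma \ref{basic}(iii) and Proposition
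\ref{insert}, the first term of the sequence is filtered by the modules
$V(\zeta(\mathsf Fw))$, shifted by
\[
s+\inv(w)-|\zeta(w)|/2=\inv(w)+|w|_{\mathsf C}=\inv(\mathsf Fw).
\]
This accounts for the words $\mathsf Fw$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
If $k\geq\xi_1+\eta_1$, a flag exists by part (i), \eqref{size} and Theorem
\ref{known}(ii).

Now suppose that a flag of level $k<\xi_1+\eta_1$ exists, and put
$a=|\xi|+|\eta|$. The largest weight of $V(\xi)\otimes V(\eta)$ is $a$, and its
weight space is spanned by $v_\xi\otimes v_\eta$. This vector therefore
represents the generator of a quotient $D(k,a)$ of the flag. By
\eqref{extremal},
\[
f_1^{\,a-k}(v_\xi\otimes v_\eta)\neq0.
\]
On the other hand, realize $M(\xi)$ with its largest factor at the point $0$.
Then $f_1$ acts only on the other factors, so $f_1^{\,r}v_\xi=0$ for
$r>|\xi|-\xi_1$. The same holds for $\eta$. Thus
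$f_1^{\,r}(v_\xi\otimes v_\eta)=0$ for $r>a-\xi_1-\eta_1$, which is a
contradiction.

The statement on Demazure modules follows from Theorem \ref{known}(i).
\end{proof}

\section{An obstruction in degree one}
In this section we prove Theorem \ref{main}(iii), by showing that the character
of the tensor product already rules out a flag. We assume \eqref{walls} and
write
\[
X=D(\ell,\lambda)\otimes D(m,\mu),\qquad\nu=\lambda+\mu,\qquad
\gamma=\alpha+\beta.
\]
Note that $\gamma$ is a root.

\begin{lem}\label{count}
{\bf (i)} The $\g$-module $X[0]$ contains $V_\nu$, $V_{\nu-\alpha}$ and
$V_{\nu-\beta}$.

{\bf (ii)} We have $X[1]_{\nu-\alpha}=0$ and $\dim X[1]_{\nu-\gamma}\leq2$.
\end{lem}
\begin{proof}
{\bf (i)} We have $X[0]=V_\lambda\otimes V_\mu$. Since $\lambda(h_\alpha)$ and
$\mu(h_\alpha)$ are positive, the weight $\nu-\alpha$ has multiplicity two in
$X[0]$ and multiplicity one in $V_\nu$. Hence $V_{\nu-\alpha}$ occurs, and in
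the same way so does $V_{\nu-\beta}$.

{\bf (ii)} By the Poincar\'e--Birkhoff--Witt theorem,
\[
D(\ell,\lambda)[1]=\sum_{\varphi>0}U(\mathfrak n^-)(x_\varphi^-\otimes t)v.
\]
The terms with $\varphi=\alpha,\beta$ vanish by \eqref{extremal}. So in
$D(\ell,\lambda)[1]$ the weights $\lambda$, $\lambda-\alpha$ and
$\lambda-\beta$ do not occur, and $\lambda-\gamma$ occurs at most once. The
same is true for $D(m,\mu)$. The claim follows from
\[
X[1]=\bigl(D(\ell,\lambda)[1]\otimes V_\mu\bigr)\oplus
\bigl(V_\lambda\otimes D(m,\mu)[1]\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Suppose that $\ch X$ is a sum of characters of modules $\tau_dD(k,\kappa)$. All
shifts $d$ are nonnegative, and the terms with $d=0$ correspond to the
irreducible constituents of $X[0]$. By Lemma \ref{count}(i), the three modules
\[
D(k,\nu),\qquad D(k,\nu-\alpha),\qquad D(k,\nu-\beta)
\]
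occur without shift.

If $k<\ell+m$, then $(\nu,\alpha)>k$. Hence $D(k,\nu)[1]_{\nu-\alpha}\neq0$ by
\eqref{extremal}, contrary to Lemma \ref{count}(ii). If $k=\ell+m$, then
\[
(\nu,\gamma)=2k>k,\qquad
(\nu-\alpha,\beta)=(\nu-\beta,\alpha)=k-(\alpha,\beta)>k.
\]
By \eqref{extremal}, each of the three modules contains the weight $\nu-\gamma$
in degree one. This again contradicts Lemma \ref{count}(ii).
\end{proof}

\begin{rema}
The smallest instance is the tensor square of the nine-dimensional local Weyl
module $D(1,\theta)$ of $\slt_3[t]$, with $\theta$ the highest root.
\end{rema}

\section{Triple intersections of Schubert varieties}
In this section we prove Theorem \ref{main}(iv). We first construct a tensor
product without Demazure flag in finite type, and then realize it inside a
product of $\g$-stable affine Demazure modules. We fix $c\geq0$ and put
\begin{equation}\label{parameters}
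r=c+3,\qquad p=4r,\qquad s=3r-1,\qquad\text{so that}\quad3s-2p=c.
\end{equation}

\subsection{Staircase Schubert varieties.}
Let $G=\mathrm{SL}_{2p}$, with Borel subgroup $B$ and flag variety $\Fl=G/B$.
Let $\Gr=G/P$ be the Grassmannian of $p$-planes. We denote the base points by
$F^0\in\Fl$ and $E^0\in\Gr$. For a $B$-module $U$ we now write
$\LL(U)=G\times_BU^*$. Let $L_\nu$ be the line bundle attached in this way to
the character $\CC_\nu$. Then $L_{\omega_p}$ is the pullback of the Pl\"ucker
bundle $\OO(1)$, and $L_\rho$ is ample, where $\rho$ is the sum of the
fundamental weights $\omega_i$.

Consider the staircase $\sigma=(s,s-1,\ldots,1,0,\ldots,0)\in\ZZ^p$ and the
Schubert varieties
\[
\Omega(F)=\{E\in\Gr\mid\dim(E\cap F_{p+i-\sigma_i})\geq i\ \text{ for }
1\leq i\leq p\},\qquad F\in\Fl.
\]
Put $\Omega=\Omega(F^0)$, and let $\widetilde\Omega\subset\Fl$ be its preimage.

We recall that a Schubert variety $X_w\subset\Fl$ is normal and
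Cohen--Macaulay. Let $D_\beta=X_{ws_\beta}$ run through its Schubert divisors.
Chevalley's formula and Ramanathan's formula \cite{Ra} for the canonical
divisor read
\begin{equation}\label{divisors}
L_\nu|_{X_w}\sim\sum_\beta\nu(h_\beta)D_\beta,\qquad
K_{X_w}\sim-\sum_\beta\bigl(1+\rho(h_\beta)\bigr)D_\beta.
\end{equation}
The next lemma is a case of the known description of Gorenstein Schubert
varieties, see \cite{WY}.

\begin{lem}\label{canonical}
The dualizing sheaf of $\Omega$ is $\OO(s-2p)$.
\end{lem}
\begin{proof}
We have $\widetilde\Omega=X_w$, where $w$ is decreasing on $\{1,\ldots,p\}$ and
on $\{p+1,\ldots,2p\}$, and $w(p+1-i)=p+i-\sigma_i$. The roots in
\eqref{divisors} are the simple roots other than the $p$th one, and the roots
$\varepsilon_a-\varepsilon_b$ with $a\leq p<b$ and $w(a)=w(b)+1$. The latter
are
\[
\beta_i=\varepsilon_{p+1-i}-\varepsilon_{p+1+\sigma_i},\qquad1\leq i\leq s+1,
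\]
and they all have height $s+1$. The relative canonical bundle of $\Fl\to\Gr$ is
$L_{2p\omega_p-2\rho}$. Hence $K_\Omega$ pulls back to
\[
\sum_\beta\bigl(-1+\rho(h_\beta)-2p\,\omega_p(h_\beta)\bigr)D_\beta
=(s-2p)\sum_iD_{\beta_i}.
\]
By \eqref{divisors} this is the class of the pullback of $\OO(s-2p)$. Finally,
pullback along the locally trivial projective fibration
$\widetilde\Omega\to\Omega$ is injective on divisor classes.
\end{proof}

\begin{prop}\label{triple}
For general $F,F'\in\Fl$, the scheme $Y=\Omega\cap\Omega(F)\cap\Omega(F')$ is
nonempty, of pure dimension $d=r(5r+9)/2>0$, and
\[
H^d(Y,\OO(c))\neq0.
\]
\end{prop}
\begin{proof}
Define blocks of length $r$ by
\[
A_1=(2r+j)_j,\qquad A_2=(2r-1-j)_j,\qquad A_3=(j)_j\qquad(0\leq j<r),
\]
and let $0$ denote the zero block. The vectors
\[
(A_1,A_2,0,A_3),\qquad(A_2,0,A_1,A_3),\qquad(0,A_1,A_2,A_3)
\]
are rearrangements of $\sigma$, and all entries of their sum are less than $p$.

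The Parthasarathy--Ranga Rao--Varadarajan theorem \cite{Ku1} states that the
dominant conjugate of a sum of extremal weights of two irreducible modules is
the highest weight of a constituent of their tensor product. Applying it twice,
we see that the $\mathrm{GL}_p$-module $V_\sigma^{\otimes3}$ has a constituent
whose diagram fits in the $p\times p$ square. Therefore $[\Omega]^3\neq0$ in
the cohomology of $\Gr$. By Kleiman's transversality theorem \cite{Kl}, $Y$ is
nonempty and of pure dimension $p^2-3s(s+1)/2=d$.

View $Y$ as the intersection of $\Omega\times\Omega(F)\times\Omega(F')$ with
the small diagonal of $\Gr^3$. The product is Cohen--Macaulay and the
intersection has the expected dimension. So $Y$ is regularly embedded in the
product, with normal bundle $(T_\Gr\oplus T_\Gr)|_Y$. Since
$\det T_\Gr=\OO(2p)$, adjunction and Lemma \ref{canonical} show that the
dualizing sheaf of $Y$ is
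\[
\OO\bigl(3(s-2p)+4p\bigr)=\OO(c).
\]
By Serre duality, $H^d(Y,\OO(c))$ is dual to $H^0(Y,\OO_Y)\neq0$.
\end{proof}

\subsection{A tensor product in finite type.}
The Demazure modules of $G$ are the $B$-modules $U=H^0(X_u,L_\nu)^*$ with $\nu$
dominant. We use the standard vanishing theorems
\begin{equation}\label{vanishing}
H^i(X_u,L_\nu)=0,\qquad H^i(X_w,\LL(U))=0\qquad(i>0),
\end{equation}
valid for all $u$ and $w$; see \cite[II.14]{Ja} and \cite{vdK}. The second
statement extends to every $B$-module which is filtered by Demazure modules.

The incidence variety $\{(E,F)\mid E\in\Omega(F)\}$ is irreducible and
$G$-stable. Since $P$ is connected, its fibre
\[
\Sigma=\{F\in\Fl\mid E^0\in\Omega(F)\}
\]
is closed, irreducible and $P$-stable. Hence $\Sigma$ is a Schubert variety,
and
\[
U_N=H^0(\Sigma,L_{N\rho})^*
\]
is a $P$-stable Demazure module for each $N\geq1$.

\begin{prop}\label{finite}
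For large $N$, the $B$-module $U_N\otimes U_N\otimes\CC_{c\omega_p}$ has no
filtration by Demazure modules.
\end{prop}
\begin{proof}
Consider the projective variety
\[
Z=\{(E,F,F')\in\Omega\times\Fl\times\Fl\mid E\in\Omega(F)\cap\Omega(F')\}
\]
and the line bundle $A_N=\OO(c)\boxtimes L_{N\rho}\boxtimes L_{N\rho}$ on it.
We compute $H^d(Z,A_N)$ in two ways.

The projection $Z\to\Omega$ is locally trivial with fibre
$\Sigma\times\Sigma$. By \eqref{vanishing} the higher direct images of $A_N$
vanish, and its direct image is the restriction to $\Omega$ of
$G\times_P(U_N\otimes U_N\otimes\CC_{c\omega_p})^*$. Pulling back along the
$P/B$-bundle $\widetilde\Omega\to\Omega$ does not change cohomology. Thus
\begin{equation}\label{first}
H^d(Z,A_N)\simeq
H^d\bigl(\widetilde\Omega,\LL(U_N\otimes U_N\otimes\CC_{c\omega_p})\bigr).
\end{equation}

The other projection $\pi:Z\to\Fl\times\Fl$ has the schemes $Y$ of Proposition
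\ref{triple} as its general fibres. By generic flatness and base change,
$R^d\pi_*\OO(c)\neq0$. Since $L_\rho\boxtimes L_\rho$ is ample, Serre's
theorems and the Leray spectral sequence give
\[
H^d(Z,A_N)\simeq H^0\bigl(\Fl\times\Fl,\;
R^d\pi_*\OO(c)\otimes(L_{N\rho}\boxtimes L_{N\rho})\bigr)\neq0
\]
for large $N$. As $d>0$, the proposition follows from \eqref{first} and
\eqref{vanishing}.
\end{proof}

\begin{rema}
The untwisted case $c=0$ belongs to the study of products of two Demazure
modules in finite type, where the failure of Demazure filtrations is known
\cite{vdK} and Polo \cite{Po} conjectured the existence of weaker filtrations.
We believe that counterexamples to Polo's conjecture were recently announced by
Hodges and Yin, and we claim no priority in that direction. What is needed here
is that $U_N$ is $P$-stable and that $c$ is arbitrary.
\end{rema}

\subsection{Passage to the current algebra.}
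Fix $N$ as in Proposition \ref{finite} and put $\ell_0=(2p-1)N$. This number
depends only on $c$.

Let $\g=\slt_n$ with $n\geq8(c+3)=2p$. Label the nodes of the affine Dynkin
diagram by $\ZZ/n\ZZ$, with $0$ the affine node. Let $\alpha_i$, $\Lambda_i$
and $y_i$ be the simple roots, fundamental weights and negative Chevalley
generators of $\widehat\g$. The nodes
\[
J=\{-(p-1),\ldots,-1,0,1,\ldots,p-1\}
\]
form a proper subdiagram of type $A_{2p-1}$. We identify the corresponding
simple subalgebra of $\widehat\g$ with the Lie algebra of $G$, so that the Lie
algebra of $B$ lies in $\widehat\bb$. Then $\Lambda_0$ restricts to $\omega_p$,
and $P$ corresponds to $J\setminus\{0\}$.

Let $\Lambda$ be a dominant integral weight with highest weight vector
$v_\Lambda$. For any word $\mathbf i=(i_1,\ldots,i_k)$, reduced or not, the
space
\[
V_{\mathbf i}(\Lambda)=\sum_{a_1,\ldots,a_k\geq0}
\CC\,y_{i_1}^{a_1}\cdots y_{i_k}^{a_k}v_\Lambda
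\]
is a Demazure module, and every Demazure module has this form
\cite[Ch.~VIII]{Ku2}. The same holds for $G$, using words in $J$.

Let $\Xi$ be an affine weight, and let $X$ be a weight module for
$\widehat\bb$ whose weights lie in $\Xi-\sum_i\ZZ_{\geq0}\alpha_i$. We define
its \emph{face} $\Phi_\Xi(X)$ as the sum of the weight spaces with weights in
$\Xi-\sum_{i\in J}\ZZ_{\geq0}\alpha_i$. Taking the face is an exact functor to
modules over the Lie algebra of $B$, and
\begin{equation}\label{facetensor}
\Phi_{\Xi+\Xi'}(X\otimes X')=\Phi_\Xi(X)\otimes\Phi_{\Xi'}(X').
\end{equation}

\begin{lem}\label{face}
{\bf (i)} The face of a Demazure module of $\widehat\g$ is zero or a Demazure
module of $G$.

{\bf (ii)} For every $\ell\geq\ell_0$ there is a $\g$-stable Demazure module
$V_{\mathbf i}(\Lambda)$ of level $\ell$ with
$\Phi_\Lambda(V_{\mathbf i}(\Lambda))\simeq U_N$.
\end{lem}
\begin{proof}
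{\bf (i)} The weight $\Lambda$ occurs in $V_{\mathbf i}(\Lambda)$, so
$\Xi-\Lambda$ is a sum of simple roots. If one of them is not indexed by $J$,
the face is zero. Otherwise the face is $V_{\mathbf j}(\Lambda)$, where
$\mathbf j$ is obtained from $\mathbf i$ by deleting the letters outside $J$.

{\bf (ii)} Choose $j_0\notin J$ and put
\[
\Lambda=N\sum_{i\in J}\Lambda_i+(\ell-\ell_0)\Lambda_{j_0}.
\]
This weight has level $\ell$ and restricts to $N\rho$. Hence
$U_N\simeq V_{\mathbf j}(\Lambda)$ for a word $\mathbf j$ in $J$. Let
$\mathbf i$ be a reduced word for the longest element of the Weyl group of
$\g$, followed by $\mathbf j$. Then $V_{\mathbf i}(\Lambda)$ is $\g$-stable. By
the proof of (i), its face is obtained from $V_{\mathbf j}(\Lambda)$ by
applying powers of generators $y_i$ with $i\in J\setminus\{0\}$. These
generators preserve $V_{\mathbf j}(\Lambda)$, because $U_N$ is $P$-stable.
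\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iv)]
Let $\ell,m\geq\ell_0$. Let $V_{\mathbf i}(\Lambda)$ and
$V_{\mathbf i'}(\Lambda')$ be the modules of levels $\ell$ and $m$ given by
Lemma \ref{face}(ii). Up to shifts they are of the form $D(\ell,\lambda)$ and
$D(m,\mu)$. Suppose that their tensor product has a Demazure flag of level
$\ell+m+c$. Then the $\widehat\bb$-module
\[
X=V_{\mathbf i}(\Lambda)\otimes V_{\mathbf i'}(\Lambda')\otimes
\CC_{c\Lambda_0}
\]
is filtered by Demazure modules of $\widehat\g$. Indeed, the last factor only
changes the scalar by which $K$ acts from $\ell+m$ to $\ell+m+c$.

Take $\Xi=\Lambda+\Lambda'+c\Lambda_0$. By exactness and Lemma \ref{face}(i),
$\Phi_\Xi(X)$ is filtered by Demazure modules of $G$. By \eqref{facetensor},
\[
\Phi_\Xi(X)\simeq U_N\otimes U_N\otimes\CC_{c\omega_p}.
\]
This contradicts Proposition \ref{finite}.
\end{proof}

\end{document}
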